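# A Finite Equational Basis for Skip-free Guarded Kleene Algebra with Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarded Kleene Algebra with Tests (GKAT) is an algebra of while programs. Kappé, Schmid and Silva axiomatized its skip-free fragment by means of a unique fixed-point rule. We show that for language semantics no such rule is needed: twelve equations are complete. For bisimilarity, the rule is needed only for loops that have no exit. Both restrictions in the first result are necessary. Skip-free bisimilarity, and full GKAT under either semantics, have no equational basis in any bounded number of variables.

## 1 Introduction

Kleene algebra with tests (KAT) [12] turns questions about the control flow of programs into algebra. Its guarded fragment GKAT [13, 22] keeps sequencing, conditionals and while loops, and has an equivalence problem that is decidable in nearly linear time. Smolka et al. [22] axiomatized GKAT using a fixed-point rule with a side condition, together with an infinite scheme of such rules, the *uniqueness axiom* (UA).

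Kappé, Schmid and Silva [11] removed both the side condition and (UA) for *skip-free* programs, in which no subprogram can finish without performing an action. They proved completeness for bisimilarity and for language equivalence. Their system still has one inference rule, (RSP), which says that a loop is the only solution of its unfolding equation. The later generalization to other kinds of branching [10] keeps this rule.

One might expect some rule to be unavoidable, since regular expressions have no finite equational basis [3, 16]. We show that this expectation fails for skip-free GKAT. Our contributions are the following.

1. Replacing (RSP) by three equations gives a complete system for language equivalence (Theorem 3.3). The proof is short and uses no earlier completeness theorem.
2. For bisimilarity, it suffices to keep (RSP) for perpetual loops (Theorem 3.4).
3. The equations extend to programs with assertions and skips, provided that each loop body ends in an action. The original axioms of GKAT, without (UA), prove every valid equivalence in which just *one* side has this form (Theorems 6.1 and 6.2).
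4. Skip-free bisimilarity and the two theories of full GKAT cannot be axiomatized by equations in boundedly many variables, even by infinitely many such equations (Theorem 7.1).

## 2 Overview

Write $e+_b f$ for "if $b$ then $e$ else $f$", and $e^{(b)}f$ for "while $b$ do $e$; then $f$". The program $0$ fails. The rule of [11] is

$$z = xz+_b y \;\Longrightarrow\; z=x^{(b)}y. \tag{RSP}$$

**Why remove the rule?** The rule is sound for uninterpreted actions, but it is false for actual programs. Let $p$ be the assignment $n:=0$. Then $p=pp$, so $p=pp+_1 0$. Now (RSP) gives $p=p^{(1)}0$, which equates an assignment with a program that never terminates. Thus (RSP) cannot safely be combined with true facts about the actions. Valid *equations* hold in every algebra of relations, so they can be combined with any such facts.

**Three equations for loops.** Figure 1 lists our axioms. The first nine are the equations of [11], under the same names. Of the others, (L1) moves code into the continuation of a loop. Axiom (L2) says that the body matters only when the guard holds, and the continuation only when it fails. Axiom (L3) says that a loop absorbs a preceding copy of itself with a stronger guard.

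| Guarded union | Sequencing | Loops |
|---|---|---|
| (G0) $x+_1y=x$ | (G6) $0x=0$ | (FP) $x^{(b)}y=x(x^{(b)}y)+_by$ |
| (G1) $x+_bx=x$ | (G7) $x(yz)=(xy)z$ | (L1) $(x^{(b)}y)z=x^{(b)}(yz)$ |
| (G2) $x+_by=y+_{\bar b}x$ | (G8) $(x+_by)z=xz+_byz$ | (L2) $(x+_bu)^{(b)}(v+_by)=x^{(b)}y$ |
| (G3) $x+_b(y+_cz)=(x+_by)+_{b\vee c}z$ | (†) $x0=0$ | (L3) $x^{(b\wedge c)}(x^{(c)}y)=x^{(c)}y$ |

*Figure 1. The equations, to be used with Boolean algebra on tests.*

**The question.** There are two syntaxes and two semantics, hence four equational theories. Which of them have a finite basis? With at least one primitive test, the answer is as follows.

| | Language equivalence | Bisimilarity |
|---|---|---|
| Skip-free GKAT | twelve equations | no basis in boundedly many variables |
| Full GKAT | no basis in boundedly many variables | no basis in boundedly many variables |

**This paper.** Section 3 states the completeness theorems. Section 4 shows that a behaviour that can terminate factors uniquely into primes. Section 5 writes each prime as a single loop with the weakest possible guard, and uses (L3) to absorb any other loop into that one. Section 6 transfers the results to GKAT. Section 7 proves the negative entries of the table by running programs on random inputs. Some routine proofs are in the appendices.

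## 3 Skip-free GKAT

Fix a set $\Sigma$ of actions and a finite set $T$ of primitive tests. A *test* is an element of the free Boolean algebra on $T$, and $\mathsf{At}$ is the set of atoms of that algebra. The skip-free expressions are

$$e,f::=0\mid p\in\Sigma\mid e+_bf\mid ef\mid e^{(b)}f .$$

### 3.1 Skip-free semantics

We recall the semantics of [11]. For each atom $\alpha$, an expression has at most one transition $e\xrightarrow{\alpha|p}e'$, where $e'$ is an expression or the termination symbol $\checkmark$.

- The expression $0$ has no transitions, and $p\xrightarrow{\alpha|p}\checkmark$ for all $\alpha$.
- At $\alpha$, the expression $e+_bf$ moves as $e$ if $\alpha\le b$, and as $f$ otherwise.
- If $e\xrightarrow{\alpha|p}e'$ then $ef\xrightarrow{\alpha|p}e'f$, where $\checkmark f$ means $f$.
- At $\alpha$, the expression $e^{(b)}f$ moves as $e(e^{(b)}f)$ if $\alpha\le b$, and as $f$ otherwise.

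The *language* $\mathcal L(e)\subseteq(\mathsf{At}\cdot\Sigma)^+$ consists of the labels of paths from $e$ to $\checkmark$. We write $e\sim_{\mathcal L}f$ when $\mathcal L(e)=\mathcal L(f)$. By determinism, $e$ and $f$ are *bisimilar*, written $e\leftrightarrow f$, exactly when they have the same language and the same set of labels of finite paths. An expression is *dead* if its language is empty, and *live* otherwise.

**Theorem 3.1** (Kappé, Schmid and Silva [11]). *The equations (G0)–(G3), (G6)–(G8) and (FP), with the rule (RSP), are sound and complete for $\leftrightarrow$. With (†) added, they are sound and complete for $\sim_{\mathcal L}$.*

### 3.2 Axioms

Write $e\equiv f$ if $e=f$ follows from Figure 1 by equational logic alone. Write $e\equiv_\omega f$ if it follows from Figure 1 without (†), together with the *perpetual loop rule*

$$z=xz\;\Longrightarrow\;z=x^{(1)}0. \tag{PL}$$

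**Lemma 3.2** (Soundness). *If $e\equiv f$ then $e\sim_{\mathcal L}f$. If $e\equiv_\omega f$ then $e\leftrightarrow f$.*

The converses are our main theorems.

**Theorem 3.3** (Equational completeness). *If $e\sim_{\mathcal L}f$, then $e\equiv f$.*

**Theorem 3.4** (Completeness for bisimilarity). *If $e\leftrightarrow f$, then $e\equiv_\omega f$.*

Two expressions are language equivalent exactly when they denote the same relation under every relational interpretation [11, 22]. Taking variables as the actions and primitive tests, we obtain the following.

**Corollary 3.5.** *An equation between skip-free terms, with variables for programs and tests, holds in all algebras of binary relations if and only if it follows from Figure 1 and Boolean algebra.*

We will reason one atom at a time. The next two lemmas hold modulo any congruence that contains the equations of Figure 1 other than (†). Write $x=_\alpha y$ for $x+_\alpha0=y+_\alpha0$.

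**Lemma 3.6** (Case analysis).

(a) *We have $x+_by=_\alpha x$ if $\alpha\le b$, and $x+_by=_\alpha y$ otherwise.*

(b) *If $x=_\alpha y$ for every atom $\alpha$, then $x=y$.*

(c) *If $x=_\alpha y$, then $xz=_\alpha yz$.*

By (a), for any family $(x_\alpha)$, nested conditionals give an $x$ with $x=_\alpha x_\alpha$ for all $\alpha$. We use Lemma 3.6 freely from now on.

**Lemma 3.7.** *If no word of $\mathcal L(e)$ begins with $\alpha$, then $e=_\alpha e0$. In particular, $e=e0$ when $e$ is dead.*

## 4 Prime Behaviours

We handle both semantics at once by representing behaviours as trees.

**Definition 4.1.** A *tree* is a pair $U=(R_U,L_U)$ such that:

- $R_U\subseteq(\mathsf{At}\cdot\Sigma)^*$ is nonempty and prefix-closed;
- for each $w$ and $\alpha$, at most one word $w\alpha p$ lies in $R_U$;
- $L_U$ is a set of words that are maximal in $R_U$.

The *norm* $|U|$ is the least length of a word in $L_U$. If $L_U=\emptyset$, then $|U|=\infty$ and $U$ is *dead*; otherwise $U$ is *live*. The *product* of two trees is
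$$UV=(R_U\cup L_UR_V,\;L_UL_V).$$
For $w\in R_U$, the *derivative* $w\backslash U$ is $(\{x:wx\in R_U\},\{x:wx\in L_U\})$.

The product is associative. Its unit is $I=(\{\varepsilon\},\{\varepsilon\})$, the only tree of norm zero. Directly from the definitions,

$$|UV|=|U|+|V|,\qquad w\backslash(UV)=(w\backslash U)V\quad(w\in R_U),\qquad UV=U\quad(U\text{ dead}). \tag{1}$$

Write $U\xrightarrow{\alpha|p}U'$ if $\alpha p\in R_U$ and $U'=\alpha p\backslash U$. Two trees *agree at* $\alpha$ if they have the same $\alpha$-transition or neither has one. If $U\ne I$, the transitions of $UV$ are those of $U$ with each target multiplied by $V$.

A live tree other than $I$ is *prime* if it is not a product of two trees other than $I$. The next lemma is a version of the classical fact that prefix codes form a free monoid [2].

**Lemma 4.2.** *If $V$ is live and $UV=U'V$, then $U=U'$. Every live tree is a product of primes in exactly one way.*

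Let $\sim$ be either $\leftrightarrow$ or $\sim_{\mathcal L}$, and define the tree $[\![e]\!]=(R,\mathcal L(e))$. For bisimilarity, $R$ is the set of labels of paths from $e$. For language equivalence, $R$ consists of $\varepsilon$ and the prefixes of words in $\mathcal L(e)$. In both cases $[\![e]\!]\neq I$, and $e\sim f$ if and only if $[\![e]\!]=[\![f]\!]$. The transition rules give the following facts in both cases.

- $[\![p]\!]\xrightarrow{\alpha|p}I$ for every $\alpha$.
- $[\![e+_bf]\!]$ agrees at $\alpha$ with $[\![e]\!]$ if $\alpha\le b$, and with $[\![f]\!]$ otherwise.
- If $f$ is live, then $[\![ef]\!]=[\![e]\!][\![f]\!]$. If $e$ is dead, then $ef\sim e$.

## 5 Completeness for Skip-free GKAT

Both main theorems follow from a reduction to dead expressions.

**Proposition 5.1.** *Let $\sim$ be $\leftrightarrow$ or $\sim_{\mathcal L}$. Let $\simeq$ be a congruence that contains the equations of Figure 1 other than (†), and that relates any two $\sim$-equivalent dead expressions. Then $e\sim f$ implies $e\simeq f$.*

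### 5.1 Normal forms

We work in the algebra of $\simeq$-classes, with a formal unit adjoined for the product, and write $[e]$ for the class of $e$. The aim is to recover $[e]$ from $[\![e]\!]$.

Let $P$ be prime, with $P\xrightarrow{\alpha|p}P'$. Call $\alpha$ *returning* if $P'=KP$ for some tree $K$. In that case put $P^\alpha=K$, which is unique by Lemma 4.2. Otherwise put $P^\alpha=P'$. Let $b_P$ be the join of the returning atoms and the atoms at which $P$ has no transition.

Let $D=\{[\![d]\!]:d\text{ is dead}\}$. Put $\Pi_0=\emptyset$, and let $\Pi_{m+1}$ be the set of primes $P$ for which every defined $P^\alpha$ lies in $\Pi_m^*\cup D$. Here $\Pi_m^*$ is the set of finite products of members of $\Pi_m$, including $I$. Finally, let $\Pi=\bigcup_m\Pi_m$ and $S=\Pi^*\cup D$.

**Definition 5.2.** The *normal form* $N(U)$ of a tree $U\in S$ is given by

$$N([\![d]\!])=[d],\qquad N(P_1\cdots P_n)=N(P_1)\cdots N(P_n),\qquad N(P)=X_P^{(b_P)}X_P .$$

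Here $d$ is dead, $P$ and the $P_i$ lie in $\Pi$, and $X_P$ is the class such that

$$X_P=_\alpha p\,N(P^\alpha)\ \text{ if }P\xrightarrow{\alpha|p}P',\qquad X_P=_\alpha0\ \text{ if $P$ has no $\alpha$-transition.}$$

The first clause is well defined by the hypothesis on $\simeq$, and the second by Lemma 4.2. The third is a recursion on the least $m$ with $P\in\Pi_m$. We record two facts.

- **(N1)** If $U\in S$ and $V\in\Pi^*$, then $UV\in S$ and $N(UV)=N(U)N(V)$.
- **(N2)** If $UV\in S$ and $V$ is live, then $U\in S$. If $U$ is also live, then $V\in\Pi^*$.

For live $U$, both follow from unique factorization. For dead $U$ we have $UV=U$. For (N1) we also use that $dg$ and $d$ are equivalent dead expressions whenever $d$ is dead.

**Lemma 5.3** (Expansion). *Let $U\in S$ with $U\ne I$. If $U$ has no $\alpha$-transition, then $N(U)=_\alpha0$. If $U\xrightarrow{\alpha|p}U'$, then $U'\in S$ and $N(U)=_\alpha p\,N(U')$.*

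*Proof.* Let $U=[\![d]\!]$ with $d$ dead. If $U$ has no $\alpha$-transition, then $d+_\alpha0\sim0+_\alpha0$. Otherwise we are in the bisimulation semantics, and $d\xrightarrow{\alpha|p}d'$ with $d'$ dead and $U'=[\![d']\!]$. Then $d+_\alpha0\sim pd'+_\alpha0$. All these expressions are dead, so the hypothesis on $\simeq$ applies.

Next let $U=P\in\Pi$. By (FP), $N(P)=X_PN(P)+_{b_P}X_P$. There are three cases.

- If $P$ has no $\alpha$-transition, then $N(P)=_\alpha0\,N(P)=0$.
- If $\alpha$ is returning, then $U'=P^\alpha P\in S$ and $N(P)=_\alpha p\,N(P^\alpha)N(P)=p\,N(U')$, by (N1).
- Otherwise $U'=P^\alpha\in S$ and $N(P)=_\alpha X_P=_\alpha p\,N(U')$.

Finally, for $U=PV$ with $P\in\Pi$ and $V\in\Pi^*$, multiply the result for $P$ by $N(V)$ and use (N1). ∎

In particular, if $U,V\in S\setminus\{I\}$ agree at $\alpha$, then $N(U)=_\alpha N(V)$.

**Lemma 5.4.** *Let $U\ne I$ be live. Suppose that for each transition $U\xrightarrow{\alpha|p}U'$, either $U'\in S$ or $U'=KU$ with $K\in S$. Then $U\in\Pi^*$.*

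*Proof.* Write $U=PV$ with $P$ prime. Each transition of $U$ has target $U'=P'V$, where $P\xrightarrow{\alpha|p}P'$.

Consider the transition given by the first letter of a shortest word in $L_U$. It has $|U'|<|U|$, so $U'$ is live and is not of the form $KU$. Hence $U'\in S$, and $V\in\Pi^*$ by (N2).

Now consider any transition. If $U'\in S$, then (N2) gives $P'\in S$, and hence $P^\alpha\in S$. If $U'=KU$ with $K\in S$, then $P'V=KPV$, so $P'=KP$ and $P^\alpha=K\in S$. There are finitely many atoms, so $P\in\Pi$. ∎

**Lemma 5.5.** *For every $e$, we have $[\![e]\!]\in S$ and $[e]=N([\![e]\!])$.*

*Proof.* We use induction on $e$. If $e$ is dead, the claim holds by definition. So assume that $U=[\![e]\!]$ is live.

If $e=p$, Lemma 5.4 gives $U\in S$, and Lemma 5.3 gives $N(U)=_\alpha[p]$ for every $\alpha$.

If $e=e_1e_2$, both factors are live, and (N1) applies.

If $e=e_1+_ce_2$, then at each $\alpha$ the tree $U$ agrees with $[\![e_i]\!]$, where $e_i$ is the branch that $\alpha$ selects. The targets of its transitions lie in $S$ by induction and Lemma 5.3, so $U\in S$ by Lemma 5.4. Moreover, $[e]=_\alpha[e_i]=N([\![e_i]\!])=_\alpha N(U)$.

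Finally, let $e=e_1^{(c)}e_2$. The tree $U$ agrees with $[\![e_1]\!]U$ at the atoms below $c$, and with $[\![e_2]\!]$ at the other atoms. By induction and Lemmas 5.3 and 5.4, $U\in\Pi^*$. Write $U=PV$ with $P$ prime, and put $b=b_P$ and $X=X_P$. Take any $\alpha\le c$.

- If $[\![e_1]\!]$ has no $\alpha$-transition, neither has $P$. So $\alpha\le b$ and $X=_\alpha0=_\alpha[e_1]$.
- If $[\![e_1]\!]\xrightarrow{\alpha|p}K$, then $U\xrightarrow{\alpha|p}KPV$. Cancelling $V$ gives $P\xrightarrow{\alpha|p}KP$. So $\alpha\le b$ and $X=_\alpha p\,N(K)=_\alpha[e_1]$.

Thus $c\le b$ and $[e_1]=X+_c[e_1]$. For $\alpha\not\le c$ we have $[e_2]=_\alpha N(U)$, so $[e_2]=[e_2]+_cN(U)$. By (L1), $N(U)=X^{(b)}Y$ with $Y=X\,N(V)$. Therefore

$$[e]=(X+_c[e_1])^{(c)}\big([e_2]+_cN(U)\big)\overset{\text{(L2)}}=X^{(c)}\big(X^{(b)}Y\big)\overset{\text{(L3)}}=X^{(b)}Y=N(U).\qquad∎$$

Proposition 5.1 follows: if $e\sim f$, then $[e]=N([\![e]\!])=N([\![f]\!])=[f]$.

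### 5.2 The two semantics

**Proof of Theorem 3.3.** If $d$ is dead, then $d\equiv d0\equiv0$ by Lemma 3.7 and (†). So Proposition 5.1 applies to $\sim_{\mathcal L}$ and $\equiv$. ∎

**Proof of Theorem 3.4.** We work modulo $\equiv_\omega$. By Proposition 5.1, it suffices to treat dead expressions.

An equation of the form $z=xz+_by0$ has at most one solution. Indeed, by (G6)–(G8) it can be written $z=(x+_by0)z$, and (PL) then determines $z$.

Define $e\asymp f$ to mean that $eg0=fg0$ for all $g$. This equivalence relation contains $\equiv_\omega$. It is compatible with conditionals by (G8), and with products by (G7).

For loops, let $e\asymp f$ and $e'\asymp f'$, and put $z=(e^{(b)}e')g0$. Since $z$ has the form $h0$, we get
$$z=ez+_be'g0=fz+_bf'g0 .$$
The expression $(f^{(b)}f')g0$ also solves $z=fz+_bf'g0$, so it equals $z$. Hence $\asymp$ is a congruence.

It is also closed under (RSP). If $h\asymp eh+_bf$, then both $hg0$ and $(e^{(b)}f)g0$ solve $z=ez+_bfg0$, so they are equal.

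By Theorem 3.1, $\asymp$ therefore contains $\leftrightarrow$. If $d$ and $d'$ are dead and bisimilar, taking $g=0$ gives $d0=d'0$. Lemma 3.7 now gives $d=d'$. ∎

## 6 Relation to GKAT

GKAT expressions are given by $e,f::=b\mid p\mid e+_bf\mid ef\mid e^{(b)}$. A test $b$ acts as an assertion, and $1$ is skip. Each expression denotes a set $\widehat{\mathcal L}(e)$ of guarded strings $\alpha_0p_1\alpha_1\cdots p_n\alpha_n$ [22]. We read the skip-free loop $e^{(b)}f$ as the product $e^{(b)}\cdot f$. Then $\widehat{\mathcal L}(e)=\mathcal L(e)\cdot\mathsf{At}$ for skip-free $e$ [11].

### 6.1 Equations for a larger fragment

Call an expression *tail-active* if it is generated as an $e$ by the grammar

$$e::=b\mid p\mid e+_be\mid e\cdot e\mid h^{(b)},\qquad h::=0\mid p\mid h+_bh\mid e\cdot h .$$

Informally, every loop body must end in an action, and there is no other restriction. Every $h$ is tail-active, and every skip-free expression is an $h$. A typical new example is a counting loop whose body contains assertions and one-armed conditionals, followed by an increment.

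Let $\equiv^+$ be the congruence on GKAT expressions generated by Figure 1 and the equations $1x=x$, $x1=x$ and $b=1+_b0$. It is sound, since these equations all hold for relations.

**Theorem 6.1.** *If $e$ and $f$ are tail-active and $\widehat{\mathcal L}(e)=\widehat{\mathcal L}(f)$, then $e\equiv^+f$.*

*Proof.* We claim that every $h$, and every product $eg$ with $e$ tail-active and $g$ skip-free, is $\equiv^+$-equivalent to a skip-free expression. This is a simultaneous induction on the grammar. For an assertion, $bg\equiv^+g+_b0$. Conditionals use (G8), and products use (G7). For $h^{(b)}g$, replace $h$ by a skip-free equivalent.

Let $\#$ be a fresh action. Then $e\#$ and $f\#$ are $\equiv^+$-equivalent to skip-free expressions with the same language. By Theorem 3.3, $e\#\equiv^+f\#$. The derivation uses only equations, so it remains a derivation when $\#$ is replaced by $1$ throughout. ∎

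The final substitution is available because there is no rule with a side condition to preserve.

### 6.2 One tail-active side suffices

Let $\approx$ be provability in the system of [22], *without* (UA). Let $E(e)$ be the join of the atoms in $\widehat{\mathcal L}(e)$. We use three facts about this system, all from [22, Section 3].

- It proves all equations that generate $\equiv^+$. In particular, (L3) is the derived fact W7, and (L2) follows from W4, W4′ and U8.
- It proves $e^{(b)}\approx(ae)^{(b)}$, where $a=\overline{E(e)}$. Indeed, the fundamental theorem gives $e\approx e+_a1$, and the tightening axiom W2 applies.
- It includes (RSP) under the side condition $E(x)=0$.

**Theorem 6.2.** *If $e$ is tail-active, $f$ is any GKAT expression, and $\widehat{\mathcal L}(e)=\widehat{\mathcal L}(f)$, then $e\approx f$.*

*Proof.* We work modulo $\approx$. Two expressions *match at* $\alpha$ if they accept the same guarded strings beginning with $\alpha$. Call $g$ *settled* if $g=_\alpha u$ whenever $u$ is tail-active and matches $g$ at $\alpha$. Tail-active expressions are settled, by Theorem 6.1 applied to $g+_\alpha0$ and $u+_\alpha0$. A conditional with settled branches is settled.

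We prove by induction on $f$ that *$fg$ is settled whenever $g$ is.* Taking $g=1$ then gives the theorem. The cases of assertions, conditionals and products follow from $bg=g+_b0$, (G8) and (G7).

Let $f=p$, and suppose $pg$ matches a tail-active $u$ at $\alpha$. Then $g$ has the same language as a tail-active $u'$. If $g$ accepts nothing, take $u'=0$. Otherwise take the $\alpha$-derivative of $u$. This is tail-active, because derivatives are formed from $1$ by multiplying on the right by subexpressions of $u$. As $g$ is settled, $g=u'$. So $pg=pu'=_\alpha u$.

Let $f=f_1^{(b)}$. We may replace $f_1$ by $\overline{E(f_1)}f_1$, for which the induction hypothesis still holds by the cases above. So assume $E(f_1)=0$.

Put $w=fg$. Let $c$ be the join of the atoms at which $w$ matches some tail-active expression. Nested conditionals give one tail-active $u$ that matches $w$ at all atoms below $c$. Define
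$$z=f_1^{(b\wedge\bar c)}(u+_cg),\qquad y=f_1z+_bg .$$

The expression $u+_cg$ matches $w$ at every atom outside $b\wedge\bar c$. By soundness of (L2) and (L3), $z$ has the same language as $w$. By soundness of (FP), so does $y$.

For $\alpha\le c$, unfolding gives $z=_\alpha u$. At the other atoms, $z$ matches no tail-active expression. So $z$ is settled, and by the induction hypothesis $y$ is settled too.

For $\alpha\le c$ we therefore have $y=_\alpha u=_\alpha z$. For $\alpha\not\le c$, unfolding $z$ gives $z=_\alpha y$ directly. Hence $z=f_1z+_bg$, and the fixed-point rule gives $z=w$. So $w$ is settled. ∎

## 7 Equations in Boundedly Many Variables

Assume $T\ne\emptyset$. We consider three *settings*:

(i) skip-free expressions under bisimilarity;

(ii) GKAT expressions under language equivalence;

(iii) GKAT expressions under bisimilarity [20].

An equation $s=t$ is a pair of expressions of the setting, with actions regarded as program variables. It is *valid* if every substitution instance, over any alphabet, relates equivalent expressions. An equation with test variables stands for all of its instances over $T$. An equational derivation can be arranged as a chain of steps from $C[s\sigma]$ to $C[t\sigma]$. Here $s=t$ or $t=s$ is an axiom, $\sigma$ is a substitution, and $C$ is a context with one hole.

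**Theorem 7.1.** *In each of the three settings, and for every $k$, there are two equivalent expressions over $4k+3$ actions whose equality cannot be derived from the valid equations with at most $k$ program variables.*

### 7.1 The two programs

Fix distinct atoms $\beta$ and $\gamma$. Let $n=2k+1$, and take distinct actions $a_1,\dots,a_n,r_1,\dots,r_n,q$. Define
$$V_{n+1}[x]=x,\qquad V_i[x]=a_i\,(V_{i+1}[x]+_\beta r_i),\qquad v=V_1[q].$$
A *round* is an execution of $v$. It performs either $a_1\cdots a_i\,r_i$ for some $i$, or $a_1\cdots a_n\,q$.

Let $\theta=0$ in setting (i), and $\theta=1$ otherwise. The programs are
$$e_*=v^{(\beta)}\theta,\qquad f_*=\big(V_1[\,q\,(v+_\beta\theta)\,]\big)^{(\beta)}\theta .$$

Between rounds, both programs start another round if the current atom is $\beta$, and otherwise behave as $\theta$. So they are bisimilar. They differ in that one iteration of $f_*$ may contain two rounds. For $\theta=0$ both are skip-free.

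An equation that is valid in (iii) is valid in (ii). It therefore suffices to treat (i) and (ii).

### 7.2 The rate of a program

We execute expressions in the usual way. Tests inspect the current atom, and each action replaces that atom by the next atom of the input. The language of an expression records its accepting runs. Bisimilar skip-free expressions perform the same actions on every input, and accept or fail at the same point.

Choose algebraically independent reals $z_1,\dots,z_n\in(0,1)$, and generate the input at random as follows.

- The first atom is $\beta$.
- After $a_i$, the next atom is $\beta$ with probability $z_i$, and $\gamma$ otherwise.
- After $q$ or any $r_i$, the next atom is $\beta$.

On this input $e_*$ performs an infinite sequence of independent rounds. Each round ends in $q$ with probability $Z=z_1\cdots z_n$.

Every expression $g$ equivalent to $e_*$ performs the same actions on this input. In (i) this follows from bisimilarity. In (ii) it follows from determinism, since each finite part of the run of $e_*$ can be continued to an accepting run.

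In the run of $g$, call an occurrence of a subexpression *persistent* if one of its executions never ends. The persistent occurrences are nested. The smallest one must be a loop that completes infinitely many iterations, and we call it the *final loop*. Define the *rate*
$$\rho(g)=\lim\frac{\text{iterations completed by the final loop}}{\text{actions performed}} .$$
The program counter and current atom form a finite Markov chain. By the ergodic theorem for such chains, the limit almost surely exists and is positive. It may depend on the run.

An iteration of $e_*$ is one round. An iteration of $f_*$ is two rounds with probability $Z$, and one round otherwise. So, almost surely,
$$\rho(e_*)/\rho(f_*)=1+z_1\cdots z_n. \tag{2}$$

### 7.3 The effect of one step

Let $g=C[s\sigma]$ and $g'=C[t\sigma]$ be equivalent to $e_*$, where $s=t$ is valid and has at most $k$ program variables.

A *piece* is a pair $(x,\alpha)$ of one of these variables and an atom $\alpha\in\{\beta,\gamma\}$. It stands for an execution of $\sigma(x)$ started at $\alpha$. Let $M(x,\alpha,\alpha')$ be the probability that this execution ends with current atom $\alpha'$. This depends only on the piece and $\alpha'$, because each new atom is drawn according to the action just performed.

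Call the piece *regular* if it ends with probability one and, with positive probability, $g$ starts it at some occurrence of $x$ in $s$.

**Lemma 7.2.** *For each regular piece $(x,\alpha)$, there is an $i$ such that all $M(x,\alpha,\alpha')$ lie in $\{0,1,z_i,1-z_i\}$.*

*Proof.* Fix a history of positive probability after which $g$ starts the piece. The *continuation* is what $g$ does once this execution has ended. It depends on the atom at that moment, but not on the course of the execution. Call an execution *possible* if it has positive probability.

*Setting (i).* Every execution ends with an action, and its final atom is the one drawn after that action. If a possible execution ends with $a_i$, the continuation responds to $\gamma$ by performing $r_i$. If one ends with $q$ or some $r_j$, the continuation responds to $\gamma$ by failing. So either all possible executions end with the same $a_i$, or all end with actions among $q,r_1,\dots,r_n$. The claim follows.

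*Setting (ii).* If the piece performs no action, it ends at $\alpha$. So assume that it performs a first action.

Suppose some possible execution performs $q$ or some $r_j$. Change the atom after that action to $\gamma$. Then $e_*$ accepts at once, and hence so does $g$. So the piece ends there, and the continuation accepts $\gamma$ at once. Consequently no possible execution ends at $\gamma$: its last action would be some $a_i$, and $g$ would have to perform $r_i$ next. Thus $M(x,\alpha,\beta)=1$.

Otherwise, possible executions perform only actions $a_i$. Suppose one performs $a_i$, and let the next atom be $\gamma$. The next action of $g$ is $r_i$, so the piece ends before it, and the continuation responds to $\gamma$ with $r_i$. Hence only one index $i$ can occur. As $e_*$ never performs $a_i$ twice in succession, the piece performs $a_i$ exactly once. Its final atom is then $\beta$ with probability $z_i$. ∎

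**Lemma 7.3.** *There is a set $J$ of at most $2k$ indices such that, almost surely, $\rho(g)/\rho(g')$ lies in the field $F=\mathbb Q(z_i:i\in J)$.*

*Proof.* There are at most $2k$ pieces. Let $J$ contain the index given by Lemma 7.2 for each regular one.

An execution of $s\sigma$ in the hole consists of a sequence of pieces $(x_1,\alpha_1),(x_2,\alpha_2),\dots$. Here $x_1,x_2,\dots$ are the actions that $s$ performs on input $\alpha_1,\alpha_2,\dots$.

On that input $t$ performs the same actions, and accepts when $s$ does. In (i) this holds because $s\leftrightarrow t$. In (ii), every finite part of the run of $g$ can be continued to an accepting run. So each $\alpha_1x_1\cdots\alpha_mx_m$ is a prefix of a string in $\widehat{\mathcal L}(s)=\widehat{\mathcal L}(t)$, and determinism applies. Thus $g$ and $g'$ execute the same pieces, and their runs coincide outside the hole.

If the hole is not persistent, the final loops of $g$ and $g'$ are the same loop of $C$. If some piece never ends, they are the same loop of some $\sigma(x)$. In both cases the rates are equal.

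In the remaining case, one visit to the hole contains infinitely many pieces. The final loops are then a loop $\ell$ of $s$ and a loop $\ell'$ of $t$.

Fix $j$ and consider the $j$-th visit to the hole. At the start of its $m$-th piece, let $Y_m$ record the current variable occurrences in $s$ and in $t$, and the current atom. Move to an absorbing state if the visit ends or a piece fails to end. Then $(Y_m)$ is a finite Markov chain.

On the event that it is never absorbed, the chain almost surely enters a closed irreducible class of non-absorbing states. All pieces in this class are regular, so its transition probabilities lie in $F$. Its stationary distribution is the unique solution of a linear system over $F$, and so lies in $F$ as well.

The numbers of iterations that $\ell$ and $\ell'$ complete between consecutive pieces are integers determined by $(Y_m,Y_{m+1})$. By the ergodic theorem, their averages per piece converge to elements of $F$. These limits are positive, because both loops iterate infinitely often. At the start of each piece, $g$ and $g'$ have performed equally many actions. So $\rho(g)/\rho(g')$ is the quotient of the two limits. There are only countably many $j$, which completes the proof. ∎

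**Proof of Theorem 7.1.** Suppose there is a chain of steps from $e_*$ to $f_*$. Choose a run on which (2) holds and Lemma 7.3 holds for every step. Multiplying the ratios gives
$$1+z_1\cdots z_n=\prod_j A_j/B_j .$$
Each $A_j$ and $B_j$ is a nonzero rational polynomial in at most $2k<n$ of the $z_i$. By algebraic independence,
$$(1+z_1\cdots z_n)\prod_jB_j=\prod_jA_j$$
is an identity of polynomials.

The polynomial $1+z_1\cdots z_n$ is irreducible, being linear in $z_1$ with coprime coefficients. So it divides some $A_j$. This is impossible, because it involves every variable and $A_j$ does not. ∎

For $\theta=1$, the program $e_*$ is tail-active, and $f_*$ fails to be so only because of one occurrence of $1$ in its loop body. So Theorem 6.1 needs its hypothesis on both sides. Likewise, the rules in Theorems 3.4 and 6.2 cannot be replaced by equations in boundedly many variables.

Theorem 7.1 uses growing alphabets. Finite bases already fail over a single action.

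**Proposition 7.4.** *In each setting, no finite set of valid equations derives all equivalences between expressions over one action $p$.*

*Proof.* Again it suffices to treat (i) and (ii). Let $B$ bound the sizes of the sides of the equations, and let $m>B$ be prime. The programs $p^{(\beta)}\theta$ and $(p\,(p+_\beta\theta)^{m-1})^{(\beta)}\theta$ are bisimilar, where the power denotes a repeated product. On the constant input $\beta$, their rates are $1$ and $1/m$.

Repeat the proof of Lemma 7.3 on this input. In its last case, the runs of $s$ and $t$ are eventually periodic. Each has a period of at most $B$ pieces, containing between $1$ and $B$ iterations of the final loop. So each step changes the rate by products and quotients of positive integers at most $B$. Such factors cannot multiply to $m$. ∎

## 8 Related Work

Redko [16] and Conway [3] showed that language equivalence of regular expressions has no finite equational basis. Salomaa [19] obtained completeness with a fixed-point rule, and Krob [14] with explicit infinite families of equations.

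The closest precedent for Theorem 3.3 is due to Fokkink and Zantema [6], with a shorter proof by Fokkink [4]. They showed that the equations of Bergstra, Bethke and Ponse [1] are complete for bisimilarity of processes with binary Kleene star, in the absence of deadlock and the empty process. Our (L1) is the guarded form of one of those equations, and (L3) plays the role of Troeger's axiom there. Their theorem does not cover tests, failure or non-terminating loops, all of which occur in skip-free GKAT. Norms and unique decomposition are standard tools for codes [2] and normed processes [8]. The loop equations themselves were known to be derivable in GKAT [22]. What we add is that they make the rule redundant.

Sewell [21] proved that finite equational axiomatizability is lost when deadlock is added to binary star, using loops of prime length. Proposition 7.4 adapts that idea. Theorem 7.1 replaces prime numbers by irreducible polynomials, obtained from a probabilistic interpretation of the kind introduced in [22]. Rule (PL) is the one Fokkink used for perpetual loops [5].

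Theorem 3.1 and its generalization [10] build on the work of Grabmayer and Fokkink [7]. We rely on its completeness half only for Theorem 3.4. Since (L1)–(L3) follow from (RSP), Section 5 also gives an independent proof of the language half of Theorem 3.1.

Pham's thesis [15] works towards completeness of GKAT without (UA). Its treatment of unique solutions of Thompson automata is close in spirit to the induction in Theorem 6.2. Other complete calculi use cyclic proofs [17], or extend GKAT with hypotheses [18] or non-local control flow [23]. Jackson and Stokes [9] study the different problem of characterizing algebras of partial functions up to isomorphism.

## 9 Discussion

Of the four equational theories considered in [11], exactly one has a finite basis when there is at least one primitive test. In skip-free language semantics, failing computations are invisible, and every other behaviour factors into primes. Each prime has a canonical loop. Once skips or perpetual loops become observable, one iteration can cover a varying number of repetitions of the same behaviour. Section 7 shows that equations in few variables cannot always undo this.

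We do not give explicit infinite bases for the other three theories. Theorem 7.1 shows that any such basis needs unboundedly many variables. Nor do we address completeness of the system of [22] without (UA) when neither program is equivalent to a tail-active one. It would also be interesting to know whether prime factorization gives equational axioms for the probabilistic skip-free calculi of [10], for programs that can always terminate.

## A Proofs for Section 3

**Proof of Lemma 3.6.** From (G0), (G2) and (G3) we obtain $x+_0y=y$ and
$$(x+_by)+_cz=x+_{b\wedge c}(y+_cz). \tag{3}$$

(a) If $\alpha\not\le b$, then (3) gives $(x+_by)+_\alpha0=x+_0(y+_\alpha0)=y+_\alpha0$. The other case follows by (G2).

(b) By (G2) and (3), $(x+_\alpha0)+_\alpha z=(0+_{\bar\alpha}x)+_\alpha z=x+_\alpha z$. With (G1) and (G3), this gives
$$x+_{\alpha\vee c}0=x+_\alpha(x+_c0)=(x+_\alpha0)+_\alpha(x+_c0).$$
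Induction on the number of atoms below $c$ now shows that $x+_c0=y+_c0$ for every $c$. Take $c=1$.

(c) By (G8) and (G6), $(x+_\alpha0)z=xz+_\alpha0$. ∎

**Proof of Lemma 3.2.** By the soundness half of Theorem 3.1, it suffices to derive (L1)–(L3) and (PL) in that system without (†). The proof of Lemma 3.6 uses no loop axioms, so the lemma is available. By (FP) and case analysis:

- the left side of (L1) solves $w=xw+_byz$;
- the left side of (L2) solves $w=xw+_by$;
- the expression $x^{(c)}y$ solves $w=xw+_{b\wedge c}x^{(c)}y$.

In each case (RSP) gives the required equation. Rule (PL) is (RSP) with $b=1$ and $y=0$. ∎

**Proof of Lemma 3.7.** First observe that if $g=_\alpha g0$, then $gh=_\alpha g0h=g0$ for every $h$. In particular,
$$g=_\alpha g0\quad\Longrightarrow\quad gh=_\alpha gh0. \tag{4}$$

We use induction on $e$, for all atoms at once. The case $e=0$ is (G6), and the case $e=p$ is vacuous. For a conditional, apply the induction hypothesis to the branch that $\alpha$ selects.

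Let $e=e_1e_2$. Either no word of $\mathcal L(e_1)$ begins with $\alpha$, and (4) applies, or $e_2$ is dead, and $e_2=e_20$ by induction.

Let $e=e_1^{(b)}e_2$, and suppose first that $e$ is dead. Then no word of $\mathcal L(e_2)$ begins with an atom outside $b$. By induction, $e_2=e_2+_be_20$. Now (G1), (L2) and (L1) give $e=e_1^{(b)}(e_20)=e0$.

Suppose instead that $e$ is live. If $\alpha\le b$, then $e=_\alpha e_1e$ and no word of $\mathcal L(e_1)$ begins with $\alpha$, so (4) applies. If $\alpha\not\le b$, then $e=_\alpha e_2$, and the induction hypothesis applies to $e_2$. ∎

## B Proofs for Section 4

**Proof of Lemma 4.2.** Let $V$ be live and $W=UV$. The set $R_U$ consists of the words of $R_W$ that have no proper prefix in $L_U$. For $w\in R_U$, (1) gives $|w\backslash W|\ge|V|$, with equality exactly when $w\in L_U$.

Hence $L_U$ is the set of prefix-minimal words $w\in R_W$ with $|w\backslash W|=|V|$. So $W$ and $V$ determine $L_U$, and then $R_U$. This proves cancellation.

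Prime factorizations exist by induction on the norm. For uniqueness, suppose $W=PV=P'V'$, with $P,P'$ prime, $V,V'$ live and $|V|\ge|V'|$. Choose $w\in L_P$.

Every proper prefix $u$ of $w$ has $|u\backslash W|>|V|\ge|V'|$, so $u\notin L_{P'}$. Hence $w\in R_{P'}$, and
$$V=w\backslash W=KV'\quad\text{for }K=w\backslash P'.$$
Then $P'V'=PKV'$, so $P'=PK$ by cancellation. Since $P'$ is prime and $P\ne I$, we get $K=I$. Thus $P=P'$ and $V=V'$, and induction on the norm finishes the proof. ∎
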